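\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{{\cal E}}

\begin{document}
\begin{titlepage}
\rule{0ex}{0ex}
\vfil
\begin{center}
{\bf\Large Negative specific heat and a tricritical point\\[1ex]
in the $T\bar T$ deformed symmetric product CFT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vfil
\begin{abstract}
\noindent We solve the large $N$ thermodynamics of the $T\bar T$ deformed symmetric product CFT at fixed momentum $P$, for any compact unitary bosonic seed. The negative specific heat known at $P=0$ persists exactly up to a critical momentum, which we determine as a function of the deformation parameter. Below this momentum the system has a first order transition in a heat bath, and we give its temperature and latent heat in closed parametric form. Above it the transition is continuous. The two regimes meet at a tricritical point, and the spatial $S_N$ Wilson loop is an order parameter in both. The transition temperature is also the sharp limit of universality of the fixed momentum free energy among deformed CFTs with a sparse light spectrum.
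\end{abstract}
\vfil
\end{titlepage}

\section{Introduction}

The $T\bar T$ deformation \cite{SZ,CNST} is one of the few irrelevant deformations whose effect on a spectrum is known exactly. In a CFT of central charge $c$ on a circle of radius $R$, a state of energy $E$ and momentum $P$ keeps its momentum and acquires the energy
\be \cE=\frac{R}{2\mu}\left(\sqrt{1+\frac{4\mu E}{R}+\frac{4\mu^2P^2}{R^2}}-1\right) . \label{flow}\ee
We take $\mu>0$ throughout. Cardy growth then becomes Hagedorn growth, with a limiting temperature $T_H$. At large $c$ this scale competes with the Hawking-Page temperature $T_{HP}$ of the undeformed theory,
\be T_{HP}=\frac{1}{2\pi R}\ ,\qquad T_H=\frac{T_{HP}}{\sqrt\lambda}\ ,\qquad \lambda\equiv\frac{\mu c}{3R^2}\ . \ee

Chakraborty and Hashimoto \cite{CH} observed that (\ref{flow}) turns an entropy $S\sim E^\gamma$ with $\gamma>1/2$ into one with negative specific heat. Their example was the $P=0$ sector of the large $N$ symmetric product CFT. Using scaling estimates, they argued for a first order transition when $T_H<T_{HP}$, and they asked whether a Wilson loop could serve as its order parameter. The entropy of this model was revisited in \cite{CGG}. Apolo, Song and Yu \cite{ASY} found the large $c$ free energy of sparse deformed CFTs at fixed angular potential for $\lambda\le1$. In that ensemble the vacuum and its modular image always exchange dominance in a first order transition. The restriction on $\lambda$ arises because the vacuum energy is complex for $\lambda>1$ \cite{BR,ASY}, which is precisely the regime $T_H<T_{HP}$.

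These works leave open what happens when the momentum itself is held fixed at a value of order $c/R$. This cannot be read off from \cite{ASY}, since the two ensembles are inequivalent when the entropy is not concave. In this note we answer the question exactly at large $N$.

It is convenient to set $k=c/12$ and to use the variables
\be \delta=\frac{\Delta}{k}=1+\frac{RE}{k}\ ,\quad p=\frac{RP}{k}\ ,\quad \epsilon=\frac{R\cE}{k}\ ,\quad s=\frac{S}{2\pi k}\ ,\quad b=\frac{T_{HP}}{T}\ , \ee
which, like $\lambda$, are kept fixed as $c\to\infty$. We may assume $p\ge0$. Equation (\ref{flow}) becomes
\be \epsilon(\delta)=\frac2\lambda\left(\sqrt{\lambda(\delta+a)}-1\right),\qquad a\equiv\frac1\lambda+\frac{\lambda p^2}{4}-1\ . \label{eps}\ee
We will often use the fact that $a+1$ is positive and at least $p$. Unitarity gives $\delta\ge p$, so all energies in the sector are real if
\be a+p>0\ ,\qquad\text{that is,}\qquad \left(1+\tfrac12\lambda p\right)^2>\lambda\ . \label{real}\ee
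We assume (\ref{real}) from now on. It holds for every $p$ if $\lambda<1$, and for every $\lambda$ if $p>1/2$.\footnote{For $\lambda>1$ the sectors of small momentum contain complex energies. Our statements in that range concern the single sector with spectrum (\ref{flow}), in contact with a bath with which it exchanges only energy.}

Given the undeformed entropy $s(\delta)$ at fixed $p$, the microcanonical inverse temperature $B=ds/d\epsilon$ and the specific heat $C=T\,dS/dT$ are
\be B=s'\sqrt{\lambda(\delta+a)}\ ,\qquad C=-\frac{4\pi k\,s'}{(\log B^2)'}\ ,\qquad (\log B^2)'=\frac{2s''}{s'}+\frac{1}{\delta+a}\ , \label{BC}\ee
where a prime denotes $d/d\delta$. Thus $C<0$ wherever $B'>0$. For $s\propto\delta^\gamma$ and $\delta\gg|a|$ this is the criterion $\gamma>1/2$ of \cite{CH}.

Our main result is that the symmetric product has a range of energies with negative specific heat if and only if
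\be D\equiv\frac2u-u-\frac1\lambda-\frac{\lambda p^2}{4}>0\ ,\qquad u\equiv\sqrt{1+p^2}-1\ , \label{D}\ee
with $D=+\infty$ at $p=0$. In a heat bath there is always exactly one phase transition below $T_H$. It is of first order for $D>0$, continuous for $D<0$, and tricritical for $D=0$. We derive (\ref{D}) in section 2 and solve for the transition in section 3. In section 4 we draw a consequence for general sparse CFTs and examine the proposal of \cite{CH} for 1+1 dimensional super Yang-Mills theory. The state counting is proved in Appendix \ref{app}.

\section{$T\bar T$ deformed symmetric orbifold at fixed momentum}

Consider ${\cal M}^N/S_N$, where the seed ${\cal M}$ is a unitary, modular invariant CFT with $c_L=c_R=c_1>0$, a discrete spectrum, integer spins and a unique vacuum. We keep ${\cal M}$ fixed and send $c=c_1N$ to infinity, with $RP$ running through any sequence of integers for which $RP/k\to p$.

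The twisted sectors are labeled by the conjugacy class of the $S_N$ holonomy $g$ around the spatial circle. The corresponding Wilson loop in the $N$ dimensional permutation representation,
\be W=\frac1N\,{\rm tr}\,g\ , \ee
is the fraction of copies that are untwisted. It commutes with $E$ and $P$. We can therefore label energy eigenstates by $W$, and we define $W$ in the deformed theory by carrying this label along the flow.

The entropy at large $N$ is independent of the seed:
\be s(\delta)=\left\{\begin{array}{ll}\sqrt{\delta^2-p^2}&\text{for }\ p\le\delta\le\delta_*\\[1ex] \sqrt{\delta-1+p}+\sqrt{\delta-1-p}&\text{for }\ \delta\ge\delta_*\end{array}\right. ,\qquad \delta_*=u+2\ . \label{s}\ee
Moreover, all but an exponentially small fraction of the states at given $\delta$ have $W$ arbitrarily close to
\be w(\delta)=\max\left\{0,\ 1-\frac{\delta^2-p^2}{2\delta}\right\} , \label{w}\ee
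with $w(p)=1$. Since $p^2=u\delta_*$ and $\delta_*^2-p^2=2\delta_*$, we have $w>0$ exactly when $\delta<\delta_*$. We will call the two lines of (\ref{s}) the condensed branch and the Cardy branch. At $\delta_*$ both give $s=\sqrt{2\delta_*}$ and $s'=\sqrt{\delta_*/2}$, so $B(\delta)$ is continuous.

The physics behind these undeformed formulas is well known. The case $p=0$ is in \cite{Keller,HKS}, and the first line of (\ref{s}) saturates the bound on spinning states of \cite{HKS}. The dominant states consist of long strings together with a condensate of short ones, as in the enigmatic phase of \cite{moulting}. For chiral seeds, the Hagedorn regime was identified with Bose condensation of the seed vacuum, and the condensate fraction was studied, in \cite{dLMV}. What we need in addition is control at exactly fixed $P$, jointly in $\Delta$ and $W$. This is supplied in Appendix \ref{app}.

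Let us now insert (\ref{s}) into (\ref{BC}). On the Cardy branch,
\be B=\frac{\sqrt\lambda}{2}\left(\sqrt{1+\frac{a+1-p}{\delta-1+p}}+\sqrt{1+\frac{a+1+p}{\delta-1-p}}\right) . \ee
The first numerator is non-negative and the second is positive. Hence $B$ decreases strictly to $\sqrt\lambda$. The specific heat is positive, and the temperature approaches $T_H$ from below.

On the condensed branch,
\be (\log B^2)'=\frac{Q(\delta)}{\delta(\delta^2-p^2)(\delta+a)}\ ,\qquad Q(\delta)=\delta^3-3p^2\delta-2ap^2\ . \label{Q}\ee
At $p=0$ we have $Q>0$, so the whole branch has negative specific heat for every $0<\lambda<1$. For $p>0$, the cubic $Q$ is strictly increasing on $\delta\ge p$, and
\be Q(p)=-2p^2(a+p)<0\ ,\qquad Q(\delta_*)=2\delta_*^2(1-u)-2ap^2=2p^2D\ . \label{ends}\ee
Also $B\to\infty$ as $\delta\to p$. There are therefore just two possibilities for $p>0$.
\begin{itemize}
\item If $D\le0$, then $B$ decreases strictly from $\infty$ to $\sqrt\lambda$, and the entropy is a strictly concave function of $\cE$.
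\item If $D>0$, then $Q$ has one root $\delta_s$ in $(p,\delta_*)$. The function $B$ decreases on $(p,\delta_s)$, increases on $(\delta_s,\delta_*)$, and decreases on $(\delta_*,\infty)$. The specific heat is negative exactly on the middle interval.
\end{itemize}
This proves the criterion (\ref{D}).

At fixed $\lambda$, the quantity $D$ decreases strictly with $p$ from $+\infty$ to $-\infty$. The criterion is thus of the form $p<p_t(\lambda)$. By (\ref{ends}) and the monotonicity of $Q$, the point $p=p_t$ always satisfies (\ref{real}). One finds $p_t\simeq2\sqrt\lambda$ for small $\lambda$, and $p_t^2=8-4\sqrt2$ at $\lambda=1$.

If instead we fix $p>0$, the criterion reads $\lambda_-<\lambda<\lambda_+$, with
\be \lambda_\pm=\frac{2}{u^2(u+2)}\left(2-u^2\pm\sqrt{2(2-2u^2-u^3)}\right) . \ee
A sufficiently strong deformation therefore {\it restores} stability.\footnote{The two thresholds are exchanged by $\lambda\to4/(\lambda p^2)$, which preserves $a$. This is the familiar exchange of momentum and winding when (\ref{flow}) is read as a string spectrum.} The window closes when $u^3+2u^2=2$, that is, at $u\approx0.839$ and $p\approx1.544$. Beyond this momentum no value of $\mu$ produces negative specific heat.

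\section{The Gibbsian Ruling and the Tricritical Point}

We now couple the sector to a heat bath. It is shown in Appendix \ref{app} that for $T<T_H$, or $b>\sqrt\lambda$,
\be \lim_{N\to\infty}\frac{1}{2\pi k}\log{\rm Tr}_P\,e^{-\cE/T}=\max_{\delta\ge p}\ \big[s(\delta)-b\,\epsilon(\delta)\big]\ . \label{var}\ee
When the maximum is attained at a single point $\delta$, the thermal distribution of $(\Delta/k,W)$ concentrates at $(\delta,w(\delta))$. The derivative of the bracket has the sign of $B(\delta)-b$, so the phase structure follows from the shape of $B$.

Let us first check the case $p=0$, where $\lambda<1$. The candidates are $\delta=0$ and, for $b^2<1+\lambda$, the point $\delta=1+1/(b^2-\lambda)$ on the Cardy branch. They give
\be \frac{2b}{\lambda}\left(1-\sqrt{1-\lambda}\right)\qquad\text{and}\qquad\frac2\lambda\left(b-\sqrt{b^2-\lambda}\right) \ee
respectively, and these cross at $b=1$. This agrees with the free energy of \cite{ASY}. The transition is at $T_{HP}$, and $W$ drops there from one to zero. In the rest of this section $p>0$.

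If $D\le0$, the equation $B(\delta)=b$ has a unique solution, which depends continuously on $b$. It is analytic except where it passes through $\delta_*$, which happens at
\be T_*=T_H\sqrt{\frac{2}{\delta_*(\delta_*+a)}}\ . \label{Tstar}\ee
There is no latent heat, and $W$ is nonzero exactly for $T<T_*$. The quantity $2s''/s'$ equals $-u/(u+2)$ just below $\delta_*$ and $-(2u+1)$ just above. For $D<0$, then, the specific heat has a finite jump, and $W$ vanishes linearly in $T_*-T$.

For $D=0$ we have $\delta_*+a=\delta_*/u$, $Q(\delta_*)=0$ and $Q'(\delta_*)=6\delta_*$. Integrating (\ref{Q}) gives $1-T/T_*\simeq3u(\delta_*-\delta)^2/(4\delta_*^2)$. Since $w\simeq(u+1)(\delta_*-\delta)/\delta_*$, we find
\be W\simeq\frac{2(u+1)}{\sqrt{3u}}\left(1-\frac{T}{T_*}\right)^{1/2},\qquad C\propto\left(1-\frac{T}{T_*}\right)^{-1/2} \ee
as $T$ approaches $T_*=T_H\sqrt{2u}/(u+2)$ from below. These are the mean field tricritical exponents, with the condensate fraction $W$ in the role of the square of the Landau field.

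For $D>0$ we need the common tangent construction, called the Gibbsian ruling in \cite{Fisher,CH}. The bracket in (\ref{var}) has no local maximum in $[\delta_s,\delta_*]$. Let $\phi_1(b)$ and $\phi_2(b)$ be its maxima over $[p,\delta_s]$ and $[\delta_*,\infty)$. Every energy in the second interval exceeds every energy in the first. Hence the continuous function $\phi_2-\phi_1$ decreases strictly with $b$, and it is negative for large $b$.

One might worry that $T_H$ is reached before this difference changes sign. To see that it is not, set $b=\sqrt\lambda$. Up to a constant, the bracket is then $s-2\sqrt{\delta+a}$, which tends to zero as $\delta\to\infty$. On the condensed branch it has the sign of $\delta^2-p^2-4(\delta+a)$. This convex function is negative throughout the branch, because its values at the two ends are $-4(a+p)$ and $-2u-4(a+1)$. So $\phi_2>\phi_1$ for $b$ slightly above $\sqrt\lambda$. There is thus exactly one transition, at some $T_c<T_H$. At $T_c$ the system jumps from a point $\delta_1\in(p,\delta_s)$ to a point $\delta_2>\delta_*$.

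The ruling can in fact be found in closed form. Let $s_j=s(\delta_j)$, let $t_j=1/s'(\delta_j)$ be the undeformed temperatures of the two phases, and let $m=(T_c/T_H)^2$. By (\ref{eps}) and (\ref{BC}), the conditions $B(\delta_j)=b$ and $s_2-s_1=b\,[\epsilon(\delta_2)-\epsilon(\delta_1)]$ are
\be t_j^2=m(\delta_j+a)\ ,\qquad 2(t_2-t_1)=m(s_2-s_1)\ . \label{coex}\ee
Eliminating $m$ and $a$ leaves a relation that makes no reference to the deformation,
\be \delta_2-\delta_1=\tfrac12(t_1+t_2)(s_2-s_1)\ . \label{trap}\ee
Introduce $t=t_1$, $x=1-w(\delta_1)$ and $\rho=s_1/s_2$, all of which lie in $(0,1)$. Inverting the two lines of (\ref{s}) gives
\be \begin{gathered} s_1=\frac{2x}{t}\ ,\qquad\delta_1=\frac{2x}{t^2}\ ,\qquad p^2=\frac{4x^2(1-t^2)}{t^4}\ ,\\ \delta_2=1+\frac{s_2^2}{4}+\frac{p^2}{s_2^2}\ ,\qquad t_2=\frac{s_2}{2}-\frac{2p^2}{s_2^3}\ . \end{gathered} \label{inv}\ee
In these variables (\ref{trap}) reads
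\be 1+\frac{x^2}{\rho t^2}+\frac{\rho^2(2-\rho)(1-t^2)}{t^2}=\frac{2x}{t^2}+\frac{x(1-\rho)}{\rho}\ . \ee
After multiplication by $\rho t^2$, this can be arranged as
\be (\rho-x)^2+t^2(1-\rho)(\rho-x)=(1-t^2)\rho^2(1-\rho)^2\ . \ee
Setting $\xi=(\rho-x)/(1-\rho)$, we arrive at
\be \xi^2+t^2\xi=(1-t^2)\rho^2\ ,\qquad\text{or}\qquad(1-t^2)(\rho^2+\xi)=\xi(1+\xi)\ , \label{lin}\ee
which is linear in $t^2$. The second equation of (\ref{coex}) becomes $(1-\rho)m=1-\rho^4(1-t^2)/x^2-\rho t^2/x$. Solving for $t^2$ and substituting, we obtain
\be x=\rho-\xi+\rho\xi\ ,\qquad t^2=\frac{\rho^2-\xi^2}{\rho^2+\xi}\ ,\qquad m=\frac{\xi\,(x^2-\rho^2\xi^2)}{x^2(\rho^2+\xi)}\ . \label{par}\ee
The momentum and the coupling are then
\be p=\frac{2x\sqrt{1-t^2}}{t^2}\ ,\qquad\frac1\lambda+\frac{\lambda p^2}{4}=1+\frac{t^2}{m}-\frac{2x}{t^2}\ . \label{pl}\ee
The transition temperature, the latent heat, and the values of the order parameter in the two phases are
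\be \begin{gathered} T_c=\sqrt m\;T_H\ ,\qquad\cE_2-\cE_1=\frac{\pi c\,T_c}{3}\,\frac{x(1-\rho)}{\rho\,t}\ ,\\ W_1=(1-\rho)(1+\xi)\ ,\qquad W_2=0\ . \end{gathered} \label{data}\ee

It remains to identify the range of the parameters. We claim that for each $(\lambda,p)$ obeying (\ref{real}) with $p>0$ and $D>0$, equations (\ref{pl}) have exactly one solution in the triangle
\be 0<\xi<\rho<1\ , \label{tri}\ee
and that this solution describes the transition.

Consider first the physical values of $\rho$ and $\xi$. From $x<1$ we have $\xi>-1$, and (\ref{lin}) excludes $\xi=0$. If $\xi$ were negative, (\ref{lin}) would give $\rho^2+\xi<0$, while $x=\rho(1+\xi)-\xi>|\xi|$. Then
\be 1-m=\frac{\rho^2(x^2+\xi^3)}{x^2(\rho^2+\xi)} \ee
would be negative, contradicting $T_c<T_H$. So $\xi>0$, and $t^2>0$ gives $\xi<\rho$.

Conversely, at any point of (\ref{tri}) the numbers $x$, $t$ and $m$ lie in $(0,1)$, and
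\be \frac{s_2^2}{4}-1-\frac{p^2}{s_2^2}=\frac{\xi(\rho-\xi)(1-\rho)^2}{\rho^2(\rho+\xi)}>0\ . \ee
The left side increases with $s_2$ and vanishes at $s(\delta_*)$, so $s_2$ does lie on the Cardy branch. A solution of (\ref{pl}) in the triangle therefore solves (\ref{coex}) with $\delta_1<\delta_*<\delta_2$. The bracket in (\ref{var}) takes equal values at these two stationary points, so $B-b$ must change sign between them. This forces $\delta_1<\delta_s$. Hence $\phi_1=\phi_2$, and the solution is the unique transition found above.

As an example, $(\rho,\xi)=(\frac12,\frac1{12})$ gives $T_c=(\sqrt{30}/11)\,T_H$ and $W_1=13/24$, at $p\approx0.654$ and at either $\lambda\approx0.378$ or $\lambda\approx24.7$. The second value shows that a first order transition with $T_c<T_H<T_{HP}$, as envisaged in \cite{CH}, does occur with a real spectrum once the system carries momentum.

Finally, the value of $b$ at the transition lies between $B(\delta_s)$ and $B(\delta_*)$, and $\delta_s\to\delta_*$ as $p$ increases to $p_t$. The first order line therefore joins the continuous line (\ref{Tstar}) at the tricritical point. In (\ref{par}) the tricritical points form the edge $\rho=1$, with $\xi=u/(u+2)$.

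\section{Discussions}

The transition temperature we have computed has a meaning beyond the symmetric product. Consider any family of compact, unitary, modular invariant CFTs with integer spins and $c\to\infty$, whose conformal weights $(H,\bar H)$ obey
\be \log\sum_{\rm states}e^{-2\pi(yH+\bar y\bar H)}=o(c)\qquad\text{for all }\ y,\bar y>0\ \text{ with }\ y\bar y>1\ . \label{sparse}\ee
Dey, Pal and Qiao \cite{DPQ}, proving a conjecture of \cite{HKS}, showed that (\ref{sparse}) follows from two sparseness conditions. The part of the sum with $\min(H,\bar H)\le c/24$ should be $O(1)$ for $y\bar y>1$, and the part with $\Delta\le c/12+\varepsilon$, for some $\varepsilon>0$, should be $O(1)$ for $y=\bar y>1$. As explained at the end of Appendix \ref{app}, the fixed momentum entropy of a family obeying (\ref{sparse}) is at most (\ref{s}), with equality for $\delta>\delta_*$. Its deformed free energy is therefore given by (\ref{var}) whenever the maximum lies on the Cardy branch.

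In other words, all such theories share the same fixed momentum free energy for $T_c<T<T_H$ if $D>0$, and for $T_*<T<T_H$ if $D\le0$. The Cardy expression cannot be extended to any lower temperature for this class, because the symmetric product obeys (\ref{sparse}) and departs from it there.

It was also suggested in \cite{CH} that 1+1 dimensional super Yang-Mills theory, which has a regime with $S\propto E^{2/3}R^{1/3}$, would develop a first order transition because $2/3>1/2$. This mechanism does not operate. At $P=0$ the levels of a general theory obey $\cE_i=E_i(R+\mu\cE_i)$ \cite{SZ,CNST}. Suppose that the flow is regular, in the sense that $\mu\,\partial_RE_i<1$, as is automatic for states of non-negative pressure. Then $\cE_i\le\cE$ if and only if $E_i(R+\mu\cE)\le\cE$. Counting levels gives $S_\mu(\cE,R)=S_0(\cE,R+\mu\cE)$. If the undeformed entropy is extensive, $S_0=R\,f(E/R)$, two differentiations yield
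\be \frac{\partial^2S_\mu}{\partial\cE^2}=\frac{R^2}{(R+\mu\cE)^3}\,f''\!\left(\frac{\cE}{R+\mu\cE}\right) . \ee
The sign of the specific heat is thus preserved. In particular the Yang-Mills entropy becomes $\cE^{2/3}(R+\mu\cE)^{1/3}$, which is concave. This argument does not exclude transitions caused by finite size effects. The symmetric product is an example of the latter, since its Hagedorn entropy $2\pi(RE+c/12)$ is not extensive.

All of our results for the symmetric product concern the leading order in $N$, at energies of order $N/R$. They do not see the negative specific heat found in \cite{BR}, which comes from logarithmic corrections at parametrically higher energies. It would be interesting to include such corrections and to see how the tricritical point is rounded at finite $N$. Another natural extension is to supersymmetric seeds at fixed R-charge, where the condensate can itself carry charge \cite{moulting}.

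\appendix

\section{Counting states at fixed momentum \label{app}}

We first say precisely what (\ref{s}) and (\ref{w}) mean. Let $J=RP$, and let $\Omega$ be the number of states with spin exactly $J$ and $|\Delta/k-\delta|<\eta$. The claim is that the upper and lower limits of $(2\pi k)^{-1}\log\Omega$ as $N\to\infty$ both tend to $s(\delta)$ as $\eta\to0$. If we count only states with $|W-w(\delta)|\ge\zeta$, for a fixed $\zeta>0$, the resulting exponent is strictly smaller.

Let $\kappa=c_1/24=k/(2N)$, and let $i$ label seed states, with weights $(h_i,\bar h_i)$. A basis for the orbifold Hilbert space consists of the unordered collections of strings $(n,i)$ whose lengths $n$ add up to $N$ \cite{DMVV}. A string must obey $h_i-\bar h_i\in n\mathbb Z$. It contributes
\be \kappa\left(n-\frac1n\right)+\frac{h_i}{n}\ ,\qquad\kappa\left(n-\frac1n\right)+\frac{\bar h_i}{n} \label{weights}\ee
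to the total weights $H=(\Delta+J)/2$ and $\bar H=(\Delta-J)/2$. In this appendix $x=1-W$, so that $xN$ is the total length of the strings with $n\ge2$.

For $y,\bar y>0$ define $z(y,\bar y)=\sum_ie^{-2\pi(yh_i+\bar y\bar h_i)}$. Modular invariance of the seed gives
\be z\left(\frac yn,\frac{\bar y}n\right)=e^{2\pi\kappa\left[n(1/y+1/\bar y)-(y+\bar y)/n\right]}\,z\left(\frac ny,\frac n{\bar y}\right) , \label{mod}\ee
and the last factor lies between $1$ and $z(1/y,1/\bar y)$.

We begin with the upper bound. Let $q_{n,i}$ be the factor that one string contributes to $e^{-2\pi(yH+\bar y\bar H)}$. Dropping the spin constraint and using (\ref{mod}),
\be \sum_iq_{n,i}\le e^{-2\pi\kappa n\theta}\,z(1/y,1/\bar y)\ ,\qquad\theta\equiv(y+\bar y)\left(1-\frac1{y\bar y}\right) . \label{one}\ee
Take $y\bar y<4$ and any $\theta'<\theta$. Set $\tilde q_{n,i}=e^{2\pi\kappa n\theta'}q_{n,i}$ for $n\ge2$ and $\tilde q_{1,i}=q_{1,i}$, omitting the vacuum string of length one. Each $\tilde q$ is less than one. For $n=1$ this is because the vacuum is unique. For $n\ge2$ it is because $n-1/n\ge3n/4$ and $\theta<3(y+\bar y)/4$. By (\ref{one}) the $\tilde q$ are also summable, so $K=\prod(1-\tilde q_{n,i})^{-1}$ is finite. At given $N$ a state is determined by its strings other than the omitted one. Therefore
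\be \sum_{\rm states}e^{-2\pi\left(yH+\bar y\bar H-\kappa Nx\theta'\right)}\le K\ , \label{master}\ee
with $K$ independent of $N$.

Choose $\theta'=\theta-\eta$. The number of spin $J$ states with $(\Delta/k,1-W)$ within $\eta$ of $(\delta,x)$ is then at most $\exp\big(2\pi k[F+O(\eta)+o(1)]\big)$, where
\be F(y,\bar y;\delta,x)=\tfrac12\big[y(\delta+p)+\bar y(\delta-p)-x\theta\big]\ . \ee
For $\delta>p$, put $x_0=1-w(\delta)$, which satisfies $0<x_0<\delta-p$, and choose
\be y_0=\sqrt{\frac{x_0}{\delta+p-x_0}}\ ,\qquad\bar y_0=\sqrt{\frac{x_0}{\delta-p-x_0}}\ . \label{y0}\ee
For $\delta\le\delta_*$ we have $\delta\pm p-x_0=(\delta\pm p)^2/(2\delta)$, so $y_0\bar y_0=1$ and $\theta=0$. For $\delta>\delta_*$ we have $x_0=1$, $y_0\bar y_0<1$ and $\theta<0$. In both cases
\be F(y_0,\bar y_0;\delta,x_0)=x_0\left(\frac1{y_0}+\frac1{\bar y_0}\right)=s(\delta)\ , \label{Fs}\ee
and $F(y_0,\bar y_0;\delta,x)=s(\delta)-\frac12\theta(x-x_0)\le s(\delta)$ for all $0\le x\le1$. If $x\ne x_0$, then $\partial_yF=\frac12(x_0-x)(1+y_0^{-2})$ is nonzero at (\ref{y0}), so a small change of $y$ gives $F<s(\delta)$. Covering the relevant compact range of $x$ by finitely many neighborhoods proves both the upper bound on $\Omega$ and the strict inequality away from $w(\delta)$. At the endpoint $\delta=p$, we take $\bar y=1/y$ and find $F=yp$, which can be made arbitrarily small. There (\ref{weights}) gives $\bar H\ge\frac34\kappa Nx$, which forces $W\to1$.

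For the lower bound, fix $\delta>p$ and let $n=\lfloor x_0N\rfloor$. Give the seed states probabilities proportional to $e^{-2\pi(y_0h_i+\bar y_0\bar h_i)/n}$. By (\ref{mod}) and Markov's inequality, the probability that $h_i/n^2>\kappa/y_0^2+\eta$ is at most
\be \exp\left(2\pi n\left[\frac{\kappa}{y_0-\sigma}-\frac{\kappa}{y_0}-\sigma\left(\frac{\kappa}{y_0^2}+\eta\right)+o(1)\right]\right) , \ee
which tends to zero for small fixed $\sigma>0$. The same argument applies to the lower tail and to $\bar h_i$. So with probability tending to one, $(h_i,\bar h_i)/n^2$ is within $\eta$ of $(\kappa/y_0^2,\kappa/\bar y_0^2)$. Each state in this range has probability at most $\exp\big(-4\pi\kappa n[1/y_0+1/\bar y_0-O(\eta)]\big)$. By (\ref{Fs}), the range must contain at least $\exp\big(2\pi k[s(\delta)-O(\eta)]\big)$ states.

These states take only $O(n^2)$ different spins, so a single spin $j$ already accounts for this exponent. From (\ref{y0}), $j=nJ+O(\eta n^2)$. To reach spin $nJ$ exactly, act with the seed Virasoro generators $L_{-\ell}\bar L_{-\bar\ell}$, where $\ell-\bar\ell=nJ-j$ and $\min(\ell,\bar\ell)=2$. This map is injective, since on a state of weight $h$ unitarity gives
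\be \|L_{-\ell}\psi\|^2=\|L_\ell\psi\|^2+\left(2\ell h+\frac{c_1}{12}\ell(\ell^2-1)\right)\|\psi\|^2\ , \ee
and likewise for $\bar L_{-\bar\ell}$. The images are allowed states of a string of length $n$ with momentum $J$. Adding $N-n$ vacuum strings of length one, we obtain orbifold states with $\Delta/k=\frac12x_0(2+y_0^{-2}+\bar y_0^{-2})+O(\eta)=\delta+O(\eta)$. Since $\eta$ is arbitrary, this proves the lower bound for $\delta>p$. It follows at $\delta=p$ by continuity of $s$.

To obtain (\ref{var}) we also need a bound at high energies that is uniform in $N$. Take $y=\bar y=3/2$ and $\theta'=0$ in (\ref{master}). Modular invariance of the orbifold then gives, for $y\le2/3$,
\be \sum_{\rm states}e^{-2\pi y\Delta}=e^{2\pi k(1/y-y)}\sum_{\rm states}e^{-2\pi\Delta/y}\le Ke^{2\pi k/y}\ . \label{tail}\ee
Choosing $y=\delta^{-1/2}$ shows that at most $Ke^{4\pi k\sqrt\delta}$ states have $\Delta\le k\delta$, for any $\delta\ge9/4$. On the other hand $b\,\epsilon=2(b/\sqrt\lambda)\sqrt\delta+O(1)$. Let $b>\sqrt\lambda$ and sum over unit intervals of $\delta$. For large $\Lambda$, the states with $\delta>\Lambda$ contribute at most $e^{-\alpha k\sqrt\Lambda}$ to the trace, with $\alpha>0$ independent of $N$ and $\Lambda$. The remaining region $[p,\Lambda]\times[0,1]$ of the $(\delta,x)$ plane is compact, and $\epsilon$ is continuous on it. Covering it with finitely many small boxes and applying the two bounds above gives (\ref{var}). It also shows that the boxes away from the maximizing $(\delta,x_0)$ have exponentially small probability.

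Lastly, consider a general family obeying (\ref{sparse}). For $y\bar y>1$, its entropy is bounded by $F(y,\bar y;\delta,0)$, whose infimum is $\sqrt{\delta^2-p^2}$. For $y\bar y<1$, modular invariance turns (\ref{sparse}) into
\be \frac{1}{2\pi k}\log\sum_{\rm states}e^{-2\pi(yH+\bar y\bar H)}\ \longrightarrow\ -\frac\theta2\ . \label{hot}\ee
This gives the bound $F(y_0,\bar y_0;\delta,1)=s(\delta)$ for $\delta>\delta_*$. For such $\delta$ the limit (\ref{hot}) holds, and is smooth, in a neighborhood of $(y_0,\bar y_0)$. The lower bound argument then applies to the theory itself in place of the seed. The weights $(H,\bar H)/k$ concentrate at $\frac12(\delta+p,\delta-p)$, only $O(k)$ spins occur, and the spin is adjusted by Virasoro generators of level $O(\eta k)$. The estimate (\ref{tail}) holds with $K=e^{o(c)}$. These are the facts used in section 4. The symmetric product itself obeys (\ref{sparse}), by (\ref{master}) with $\theta'=0$ for $1<y\bar y<4$, and by monotonicity for larger $y\bar y$.

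\end{document}
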